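\documentclass[a4paper,reqno]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand\R{{\mathbb R}}
\newcommand\C{{\mathbb C}}
\newcommand\Tma{T_{\mathrm{max}}}
\newcommand\Duh{{\mathcal D}}
\newcommand\Bset{{\mathcal B}}
\newcommand\Step[1]{\medskip \noindent {\sc Step~#1.}\quad}

\title[The $H^2$-critical nonlinear Schr\"odinger equation]{A short proof of local well-posedness for the $H^2$-critical nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Cazenave, Fang and Han that the equation $iu_t+\Delta u=\lambda |u|^{\frac{4}{N-4}}u$, where $N\ge 5$ and $\lambda\in\C$, is locally well posed in $\dot H^2(\R^N)$. Existence, uniqueness, regularity, continuous dependence and the blowup alternative are all derived from one splitting of $|u|^{\frac4{N-4}}$ into a bounded function and a function which is small in $L^{\frac N2}$. The blowup alternative is obtained for a whole range of scale-invariant norms.
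\end{abstract}

\maketitle

\section{Introduction}

Let $N\ge5$, $\lambda\in\C$ and $\alpha=\frac4{N-4}$. This paper concerns the Cauchy problem
\begin{equation}\label{NLS}\tag{NLS}
\begin{cases}
iu_t+\Delta u=\lambda|u|^\alpha u,\\
u(0)=\varphi,
\end{cases}
\end{equation}
on $\R^N$, whose scaling preserves the norm of $\dot H^2(\R^N)$. Its integral form is
\begin{equation}\label{NLSI}
u(t)=e^{it\Delta}\varphi-i\lambda\int_0^te^{i(t-s)\Delta}|u(s)|^\alpha u(s)\,ds.
\end{equation}

In high dimensions the nonlinearity cannot be differentiated twice. For subcritical powers, Kato~\cite{Kato87,Kato89} overcame this by estimating $u_t$ and recovering $\Delta u$ from the equation. For the critical power, Cazenave and Weissler~\cite{CW} constructed $H^2$ solutions when $N\le7$ or the data are small, and Dai~\cite{Dai} studied continuous dependence for small data when $8\le N<12$. The general case was settled by Cazenave, Fang and Han~\cite{CFH}. For later work on nonlinearities of limited smoothness in $H^s$, see Tabata and Wada~\cite{TW} in the critical case and Pineau and Taylor~\cite{PT} in the subcritical case.

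Our purpose is to give a simpler proof of the main theorem of~\cite{CFH}, which we state with a more general blowup alternative. (See Section~\ref{sPrelim} for the notation.)

\begin{thm}\label{main}
For every $\varphi\in\dot H^2$, problem~\eqref{NLS} has a maximal solution $u\in C([0,\Tma),\dot H^2)$, where $0<\Tma\le\infty$, and every solution in $C([0,T],\dot H^2)$ is a restriction of $u$. If $\varphi\in H^2$, then $u\in C([0,\Tma),H^2)$. Furthermore, the following holds for all admissible pairs $(q,r)$ and all $0<T<\Tma$.
\begin{enumerate}[{\rm (i)}]
\item\label{m1} $\Delta u$ and $u_t$ belong to $L^q((0,T),L^r)$, and $u_t\in C([0,T],L^2)$.

\item\label{m2} $u-e^{i\cdot\Delta}\varphi\in L^q((0,T),L^r)\cap C([0,T],L^2)$.

\item\label{m3} When $\|\Delta\varphi\|_{L^2}$ is small enough, $\Tma=\infty$ and $\Delta u,u_t\in L^q((0,\infty),L^r)$. If moreover $\varphi\in L^2$, then $u\in L^q((0,\infty),L^r)$.

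\item\label{m4} Let $\frac{2N}{N-4}<b\le\infty$ and $\frac2a+\frac Nb=\frac{N-4}2$. If $\Tma<\infty$, then
\[
\int_0^{\Tma}\|u(t)\|_{L^b}^a\,dt=\infty .
\]

\item\label{m5} Let $\varphi^n\to\varphi$ in $\dot H^2$, and let $u^n$ be the maximal solution with initial value $\varphi^n$. Then the existence time of $u^n$ exceeds $T$ for large $n$, and $\Delta u^n\to\Delta u$, $u^n_t\to u_t$ in $L^q((0,T),L^r)$. If $\varphi^n\to\varphi$ in $H^2$, then also $u^n\to u$ in $L^q((0,T),L^r)$.
\end{enumerate}
\end{thm}

Theorem~1.1 of~\cite{CFH} is this statement with the particular choice $a=\frac{2(N-2)}{N-4}$, $b=\frac{2N(N-2)}{(N-4)^2}$ in~\eqref{m4}.

In~\cite{CFH} the solution is sought in a set where $u_t$ and $\Delta u$ are small in a non-endpoint Strichartz norm. Such a norm gives no direct control at a fixed time. This control is recovered through two nonlinear estimates (Lemmas~2.8 and~2.9 of the arXiv version), proved by differentiating a higher power of the unknown. Continuous dependence then uses H\"older estimates for the derivative of the nonlinearity, with separate arguments for $\alpha\le1$ and $\alpha>1$.

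None of these estimates is needed here. We look for $u$ in a small ball of $L^\infty((0,T),\dot H^2)$ \emph{centered at the time-independent function $\varphi$}. On this ball, $|u|^\alpha$ is the sum of a uniformly bounded function and a function which is small in $L^{\frac N2}$. Such a potential is a small perturbation of $\Delta$ up to a lower order term. By the endpoint Strichartz estimate, it is also a small perturbation of $i\partial_t+\Delta$ for short times. The lower order term is harmless, because it acts on $u(t)-\varphi$, which is $O(t)$ in $L^2$ even if $\varphi\notin L^2$. Kato's subcritical argument then closes in a few lines. The same splitting gives the Strichartz bounds on $\Delta u$ afterwards, by elliptic regularity, and the blowup alternative is read off from the existence time. All we use about the nonlinearity is~\eqref{hypg} below.

The individual tools are known. Differentiation in time and contraction in a weaker metric are due to Kato~\cite{Kato87,Kato89}. The splitting is combined with the endpoint estimate to prove uniqueness in~\cite[Proposition~4.2.5]{Caz} and in~\cite{CFH}, and our Section~\ref{sUU} is that argument. Our point is that the splitting also yields the rest of the theorem. Lemma~\ref{elliptic} is a regularity result of Brezis--Kato type~\cite{BK}, proved by contraction in two spaces as in~\cite{CL}, with exponents that appear in~\cite{CFH}. The order of the steps in Section~\ref{sCD}, and the subtraction of the free evolution there, follow~\cite{CFH}. The level $\ell$ of Definition~\ref{level} plays a role similar to that of the dissipation wavenumber of Cheskidov and Shvydkoy~\cite{CS}.

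Section~\ref{sPrelim} contains the notation and three lemmas. Uniqueness, local existence and local continuous dependence are treated in Sections~\ref{sUU}, \ref{sLocal} and~\ref{sCD}, and Theorem~\ref{main} is deduced in Section~\ref{sProof}.

\section{Notation and preliminary results}\label{sPrelim}

We write $\|\cdot\|_p$ for the norm of $L^p=L^p(\R^N)$ and $L^q_TL^r$ for $L^q((0,T),L^r)$. We set
\[
2^*=\frac{2N}{N-2},\qquad 2_*=\frac{2N}{N+2},\qquad \mu=\frac{2N}{N-4}=2(\alpha+1)=\frac{\alpha N}2 .
\]
A pair $(q,r)$ is admissible if $2\le q\le\infty$ and $\frac2q+\frac Nr=\frac N2$. Let $X_T=L^2_TL^{2^*}$, and let $S_T=L^\infty_TL^2\cap X_T$, equipped with the larger of the two norms. For admissible $(q,r)$, H\"older's inequality gives
\begin{equation}\label{interp}
\|z\|_{L^q_TL^r}\le\|z\|_{L^\infty_TL^2}^{1-\frac2q}\|z\|_{X_T}^{\frac2q}\le\|z\|_{S_T},
\end{equation}
so it is enough to work in $S_T$. We also define $\theta=(\alpha+1)2^*$ and $\frac1\beta=\frac1\theta+\frac2N$. Then $\frac12-\frac1\beta=\frac{N-4}{N^2}$, so that $(\mu,\beta)$ is admissible. Multiplication by a function of $L^{\frac N2}$ maps
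\[
L^\mu\to L^2,\qquad L^{2^*}\to L^{2_*},\qquad L^\theta\to L^\beta .
\]

Set $\Duh F(t)=-i\int_0^te^{i(t-s)\Delta}F(s)\,ds$, and let $\Delta^{-1}$ be the convolution with the fundamental solution of $\Delta$. We use Strichartz's estimates~\cite{KT} and the Hardy--Littlewood--Sobolev inequality~\cite[Chapter~V]{Stein} in the following form. There is $K=K(N)\ge1$ such that, for all $0<T<\infty$,
\begin{gather}
\|e^{i\cdot\Delta}\psi+\Duh(F_1+F_2)\|_{S_T}\le K\bigl(\|\psi\|_2+\|F_1\|_{L^2_TL^{2_*}}+\|F_2\|_{L^1_TL^2}\bigr),\label{Str}\\
\|\Delta^{-1}f\|_\mu\le K\|f\|_2,\qquad \|\Delta^{-1}f\|_\theta\le K\|f\|_\beta.\label{HLS}
\end{gather}
The function on the left of~\eqref{Str} belongs to $C([0,T],L^2)$ when the right-hand side is finite. The space $\dot H^2$ consists of the $f\in L^\mu$ with $\Delta f\in L^2$, and its norm is $\|\Delta f\|_2$. For such $f$ we have $f=\Delta^{-1}\Delta f$, hence $\|f\|_\mu\le K\|\Delta f\|_2$.

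Let $g(z)=\lambda|z|^\alpha z$ and $\kappa=(\alpha+1)|\lambda|$. Identifying $\C$ with $\R^2$, we have
\begin{equation}\label{hypg}
g\in C^1(\R^2,\R^2),\qquad g(0)=0,\qquad |g'(z)|\le\kappa|z|^\alpha .
\end{equation}
The $\R$-linear map $G(z_1,z_2)=\int_0^1g'(sz_1+(1-s)z_2)\,ds$ satisfies $G(z,z)=g'(z)$ and
\begin{equation}\label{G}
g(z_1)-g(z_2)=G(z_1,z_2)(z_1-z_2),\qquad |G(z_1,z_2)|\le\kappa\max(|z_1|,|z_2|)^\alpha .
\end{equation}
Thus $G(f_1,f_2)$ is bounded in $L^{\frac N2}$ when $f_1,f_2$ are bounded in $L^\mu$. Consequently, $g$ and
\[
\Psi(f)=i(\Delta f-g(f))
\]
are continuous maps $\dot H^2\to L^2$.

A \emph{solution on $[0,T]$} is a function $u\in C([0,T],\dot H^2)$ which satisfies~\eqref{NLS} in the sense of distributions, that is, $u(t)=\varphi+\int_0^t\Psi(u(s))\,ds$. In particular,
\begin{equation}\label{auto}
u-\varphi\in C([0,T],H^2)\cap C^1([0,T],L^2).
\end{equation}
By Duhamel's formula, the equation is equivalent to $u-\varphi=\Duh[g(u)-\Delta\varphi]$. This is~\eqref{NLSI}, since $\Duh[-\Delta\varphi]=e^{i\cdot\Delta}\varphi-\varphi$.

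We fix once and for all $\varepsilon>0$ such that $K\kappa(8\varepsilon)^\alpha\le\frac14$, and we set $A=2^\alpha K\kappa$.

\begin{defn}\label{level}
For $h\ge0$, let $\Bset_h=\{f\in L^\mu;\ \|(|f|-h)_+\|_\mu\le2\varepsilon\}$. The level of a function $f\in L^\mu$ is
\[
\ell(f)=\min\{h\ge0;\ \|(|f|-h)_+\|_\mu\le\varepsilon\}.
\]
\end{defn}

\begin{rem}\label{rlevel}
The quantity $\|(|f|-h)_+\|_\mu$ is $1$-Lipschitz in $f\in L^\mu$. It is continuous and nonincreasing in $h$, and tends to $0$ as $h\to\infty$. Hence $\ell$ is well defined, and it has the following properties.
\begin{enumerate}[{\rm (i)}]
\item\label{l1} If $\|f-\varphi\|_\mu\le\varepsilon$ and $h\ge\ell(\varphi)$, then $f\in\Bset_h$.

\item\label{l2} $\ell$ is lower semicontinuous and locally bounded on $L^\mu$, so it is bounded on compact sets. Moreover, $\ell(f)=0$ if $\|f\|_\mu\le\varepsilon$.

\item\label{l3} If $a,b$ are as in Theorem~\ref{main}~\eqref{m4}, then $\ell(f)^\alpha\le C\|f\|_b^a$. For $b=\infty$ this is clear, since $a=\alpha$. For $b<\infty$ we have $a=\frac{\alpha b}{b-\mu}$, and if $h=\ell(f)>0$, then $\varepsilon^\mu=\int(|f|-h)_+^\mu\le h^{\mu-b}\|f\|_b^b$.
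\end{enumerate}
\end{rem}

The following lemma is the splitting on which the paper rests.

\begin{lem}\label{split}
Let $f_1,f_2\in\Bset_h$ and $m=\max(|f_1|,|f_2|)$. Write $G(f_1,f_2)=G_1+G_2$ with $G_1=1_{\{m>2h\}}G(f_1,f_2)$. Then
\begin{equation}\label{G12}
K\|G_1\|_{\frac N2}\le\tfrac14,\qquad K\|G_2\|_\infty\le Ah^\alpha,
\end{equation}
and for every $z\in H^2$,
\begin{equation}\label{static}
\|G(f_1,f_2)z\|_2\le\tfrac14\|\Delta z\|_2+Ah^\alpha\|z\|_2 .
\end{equation}
Next, let $u_1,u_2$ be measurable, with $u_1(t),u_2(t)\in\Bset_{h(t)}$ for $0<t<T$ and $h^\alpha\in L^1(0,T)$. If $z\in S_T$, then $\Duh[G(u_1,u_2)z]\in C([0,T],L^2)$ and
\begin{equation}\label{dynamic}
\|\Duh[G(u_1,u_2)z]\|_{S_T}\le\tfrac14\|z\|_{X_T}+A\Bigl(\int_0^Th(t)^\alpha dt\Bigr)\|z\|_{L^\infty_TL^2}.
\end{equation}
\end{lem}

\begin{proof}
Where $m>2h$, we have $m\le2(m-h)\le2(|f_1|-h)_++2(|f_2|-h)_+$. Therefore $\|1_{\{m>2h\}}m\|_\mu\le8\varepsilon$, and~\eqref{G12} follows from~\eqref{G}. Estimate~\eqref{static} follows from H\"older's inequality and $\|z\|_\mu\le K\|\Delta z\|_2$. For the last statement, split at each time and apply~\eqref{Str} with $F_1=G_1z$ and $F_2=G_2z$.
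\end{proof}

Next we differentiate Duhamel's formula in time. Observe that if $w\in C([0,T],L^2)$, then an almost everywhere bound on $\|\Delta w(t)\|_2$ holds for every $t$, by weak lower semicontinuity.

\begin{lem}\label{diff}
Let $\varphi\in\dot H^2$ and $\psi=\Psi(\varphi)$. Let $w\in C([0,T],L^2)$ satisfy $w(0)=0$, $\Delta w\in L^\infty_TL^2$ and $w_t\in S_T$. Set $u=\varphi+w$ and $v=\Duh[g(u)-\Delta\varphi]$. Then $v\in C^1([0,T],L^2)$ and, at every $t\in[0,T]$,
\begin{align}
v_t&=e^{i\cdot\Delta}\psi+\Duh[g'(u)u_t],\label{vt}\\
\Delta v&=g(u)-g(\varphi)-i(v_t-\psi).\label{Dv}
\end{align}
In particular, a solution $u$ on $[0,T]$ with $u_t\in S_T$ satisfies
\begin{equation}\label{ut}
u_t=e^{i\cdot\Delta}\Psi(\varphi)+\Duh[g'(u)u_t].
\end{equation}
\end{lem}

\begin{proof}
By Fubini's theorem, $u(t,x)=\varphi(x)+\int_0^tw_t(s,x)\,ds$ is absolutely continuous in $t$ for almost every $x$. The chain rule in one variable gives
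\[
F(t):=g(u(t))-\Delta\varphi=i\psi+\int_0^tg'(u)u_t\,ds .
\]
Since $g'(u)\in L^\infty_TL^{\frac N2}$, the integrand lies in $L^2_TL^{2_*}$, so $F\in W^{1,1}((0,T),H^{-1})$. We may thus differentiate $v(t)=-i\int_0^te^{is\Delta}F(t-s)\,ds$ in $H^{-1}$. This gives~\eqref{vt}, whose right-hand side is in $C([0,T],L^2)$ by~\eqref{Str}. Identity~\eqref{Dv} is the equation $iv_t+\Delta v=F$. If $u$ is a solution, then $v=w$.
\end{proof}

The last lemma transfers Strichartz bounds from $u_t$ to $\Delta u$.

\begin{lem}\label{elliptic}
Let $h\ge0$, and let $u$ be a solution on $[0,T]$ with $u_t\in S_T$ and $u(t)\in\Bset_h$ for all $t$. Then, with $C=C(N,\kappa)$,
\begin{gather}
\|u\|_{L^\mu_TL^\theta}\le C\|u_t\|_{S_T}+C(Th^\alpha)^{\frac1\mu}\|u\|_{L^\infty_TL^\mu}^{\frac\mu\beta},\label{ell1}\\
\|\Delta u\|_{X_T}\le\|u_t\|_{X_T}+\kappa\|u\|_{L^\mu_TL^\theta}^{\alpha+1}.\label{ell2}
\end{gather}
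\end{lem}

\begin{proof}
By~\eqref{interp}, $u_t\in L^2\cap L^\beta$ at almost every time. Fix such a time and split $G(u,0)=G_1+G_2$ as in Lemma~\ref{split}. The equation becomes
\[
\Delta u=G_1u+F,\qquad F=1_{\{|u|\le2h\}}g(u)-iu_t\in L^2 .
\]
We estimate the first term of $F$ by H\"older's inequality between $L^2$ and $L^\infty$. Since $(\alpha+1)(1-\frac2\beta)=\frac\alpha\mu$, we obtain
\[
\|F\|_\beta\le\kappa(2h)^{\frac\alpha\mu}\|u\|_\mu^{\frac\mu\beta}+\|u_t\|_\beta .
\]
By~\eqref{HLS} and~\eqref{G12}, the map $z\mapsto\Delta^{-1}(G_1z+F)$ is a contraction of ratio $\frac14$ in both $L^\mu$ and $L^\theta$. It therefore has a fixed point in $L^\mu\cap L^\theta$. Its only fixed point in $L^\mu$ is $u$, so $u\in L^\theta$ and $\|u\|_\theta\le\frac43K\|F\|_\beta$. Taking the $L^\mu$ norm in time gives~\eqref{ell1}. Estimate~\eqref{ell2} follows from $|\Delta u|\le|u_t|+\kappa|u|^{\alpha+1}$.
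\end{proof}

\section{Unconditional uniqueness}\label{sUU}

\begin{prop}\label{unique}
Two solutions $u_1,u_2$ on $[0,T]$ with the same initial value are equal.
\end{prop}

\begin{proof}
The two trajectories are compact in $L^\mu$, so they lie in some $\Bset_h$ by Remark~\ref{rlevel}. Choose $0<\tau\le T$ with $A\tau h^\alpha\le\frac14$. Since $g(u_j)\in C([0,T],L^2)$, the function $z=u_1-u_2=\Duh[g(u_1)-g(u_2)]$ belongs to $S_\tau$. As $z=\Duh[G(u_1,u_2)z]$, estimate~\eqref{dynamic} gives $\|z\|_{S_\tau}\le\frac12\|z\|_{S_\tau}$. Thus $z=0$ on $[0,\tau]$, and finitely many repetitions cover $[0,T]$.
\end{proof}

\section{The local Cauchy problem}\label{sLocal}

Set $\delta=\frac\varepsilon{4K}$ and, for $\psi\in L^2$,
\[
\omega(\psi,T)=\|e^{i\cdot\Delta}\psi\|_{X_T}+\|e^{i\cdot\Delta}\psi-\psi\|_{L^\infty_TL^2}.
\]
This is a seminorm in $\psi$, bounded by $(K+2)\|\psi\|_2$, and $\omega(\psi,T)\to0$ as $T\downarrow0$. Hence
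\begin{equation}\label{omega}
\omega(\psi_n,T_n)\to0\quad\text{if $(\psi_n)$ converges in $L^2$ and $T_n\to0$.}
\end{equation}

\begin{prop}\label{exist}
Let $\varphi\in\dot H^2$, $\psi=\Psi(\varphi)$ and $0<T<\infty$ satisfy
\begin{equation}\label{cond}
\omega(\psi,T)\le\delta,\qquad AT\ell(\varphi)^\alpha(\|\psi\|_2+\delta)\le\frac\delta4 .
\end{equation}
Then~\eqref{NLS} has a solution $u$ on $[0,T]$. It takes its values in $\Bset_{\ell(\varphi)}$, and $w=u-\varphi$ satisfies
\begin{equation}\label{ball}
\|\Delta w\|_{L^\infty_TL^2}\le4\delta,\qquad\|w_t-e^{i\cdot\Delta}\psi\|_{S_T}\le\delta .
\end{equation}
\end{prop}

\begin{proof}
Put $h=\ell(\varphi)$ and $M=\|\psi\|_2+\delta$, so that $ATh^\alpha M\le\frac\delta4$ and $ATh^\alpha\le\frac14$. Let $E$ be the set of $w\in C([0,T],L^2)$ which satisfy $w(0)=0$ and~\eqref{ball}. It contains $\int_0^te^{is\Delta}\psi\,ds$, whose Laplacian is $-i(e^{it\Delta}\psi-\psi)$. Since $w(t)=\int_0^tw_t$, we have $E\subset S_T$. The bounds~\eqref{ball} are preserved under limits in the sense of distributions, so $E$ is closed in $S_T$.

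Given $w\in E$, set $u=\varphi+w$ and $v=\Phi(w):=\Duh[g(u)-\Delta\varphi]$. We have $\|w(t)\|_\mu\le4K\delta=\varepsilon$, so $u(t)\in\Bset_h$. Moreover,
\[
\|w_t\|_{X_T}\le2\delta,\qquad\|w_t\|_{L^\infty_TL^2}\le M,\qquad\|w(t)\|_2\le TM .
\]
By~\eqref{vt} and~\eqref{dynamic},
\[
\|v_t-e^{i\cdot\Delta}\psi\|_{S_T}\le\frac\delta2+ATh^\alpha M\le\delta .
\]
In particular, $\|v_t(t)-\psi\|_2\le2\delta$. Since $g(u)-g(\varphi)=G(u,\varphi)w$, we deduce from~\eqref{Dv} and~\eqref{static} that
\[
\|\Delta v(t)\|_2\le\tfrac14\|\Delta w(t)\|_2+Ah^\alpha\|w(t)\|_2+2\delta\le\delta+\frac\delta4+2\delta\le4\delta .
\]
Thus $\Phi(E)\subset E$. For $w_1,w_2\in E$, estimate~\eqref{dynamic} also gives
\[
\|\Phi(w_1)-\Phi(w_2)\|_{S_T}=\|\Duh[G(\varphi+w_1,\varphi+w_2)(w_1-w_2)]\|_{S_T}\le\tfrac12\|w_1-w_2\|_{S_T}.
\]
So $\Phi$ has a fixed point $w\in E$. By Lemma~\ref{diff}, $w\in C^1([0,T],L^2)$, and $u=\varphi+w$ satisfies $\Delta u=g(u)-iw_t$ at every time. Subtracting this identity at times $t$ and $s$ and applying~\eqref{static}, we find
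\[
\tfrac34\|\Delta(u(t)-u(s))\|_2\le Ah^\alpha\|w(t)-w(s)\|_2+\|w_t(t)-w_t(s)\|_2 .
\]
Hence $u\in C([0,T],\dot H^2)$, and $u$ is a solution.
\end{proof}

\begin{rem}\label{uniform}
For each compact set $Q\subset\dot H^2$ there is $\tau>0$ such that~\eqref{cond} holds whenever $T\le\tau$ and $\operatorname{dist}(\varphi,Q)\le\tau$. Otherwise, \eqref{cond} would fail along a sequence $(\varphi_n,T_n)$ with $(\varphi_n)$ convergent in $\dot H^2$ and $T_n\to0$. This is excluded by~\eqref{omega}, the continuity of $\Psi$ and the local boundedness of $\ell$.
\end{rem}

\section{Continuous dependence}\label{sCD}

\begin{prop}\label{cont}
Let $\varphi^n\to\varphi$ in $\dot H^2$, and assume that $\varphi$ and all the $\varphi^n$ satisfy~\eqref{cond} with the same $T$. Then the corresponding solutions satisfy $u^n\to u$ in $C([0,T],\dot H^2)$ and $u^n_t\to u_t$ in $S_T$.
\end{prop}

\begin{proof}
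Let $h$ be the supremum of $\ell(\varphi)$ and the $\ell(\varphi^n)$, so that $ATh^\alpha\le\frac14$. By Proposition~\ref{exist}, all the solutions take their values in $\Bset_h$, and they are uniformly bounded in $L^\infty_TL^\mu$. Set
\[
G^n=G(u^n,u),\qquad y^n=e^{i\cdot\Delta}(\varphi^n-\varphi),\qquad z^n=u^n-u-y^n .
\]
Since $y^n\to0$ in $C([0,T],\dot H^2)$ and $G^n$ is bounded in $L^\infty_TL^{\frac N2}$, both $\Delta y^n$ and $G^ny^n$ tend to $0$ in $L^\infty_TL^2$.

\Step1 By~\eqref{NLSI}, $z^n=\Duh[g(u^n)-g(u)]$, so $z^n\in S_T\cap C([0,T],H^2)$. Writing $g(u^n)-g(u)=G^nz^n+G^ny^n$, we deduce from~\eqref{dynamic} and~\eqref{Str} that
\[
\|z^n\|_{S_T}\le\tfrac12\|z^n\|_{S_T}+KT\|G^ny^n\|_{L^\infty_TL^2}.
\]
Thus $z^n\to0$ in $S_T$, and $u^n(t)\to u(t)$ in $L^2+L^\mu$ for every $t$.

\Step2 Let $R^n=(g'(u^n)-g'(u))u_t$, so that $g'(u^n)u^n_t-g'(u)u_t=g'(u^n)(u^n_t-u_t)+R^n$. By~\eqref{ut}, \eqref{dynamic} and~\eqref{Str},
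\begin{equation}\label{cd}
\tfrac12\|u^n_t-u_t\|_{S_T}\le K\|\Psi(\varphi^n)-\Psi(\varphi)\|_2+K\|R^n\|_{L^2_TL^{2_*}}.
\end{equation}
Recall that if $1<p<\infty$, a bounded sequence of $L^p$ which tends to $0$ almost everywhere tends to $0$ weakly~\cite[Theorem~13.44]{HS}. Fix $t$ such that $u_t(t)\in L^{2^*}$. The functions $k_n=|g'(u^n(t))-g'(u(t))|^{2_*}$ are bounded in $L^{\frac{N+2}4}$. By Step~1 and the continuity of $g'$, every subsequence of $(k_n)$ has a further subsequence which tends to $0$ almost everywhere. So $k_n\to0$ weakly. Testing against $|u_t(t)|^{2_*}\in L^{\frac{N+2}{N-2}}$, we get $\|R^n(t)\|_{2_*}\to0$. Since $\|R^n(t)\|_{2_*}\le C\|u_t(t)\|_{2^*}$, dominated convergence shows that $R^n\to0$ in $L^2_TL^{2_*}$. By~\eqref{cd}, $u^n_t\to u_t$ in $S_T$.

\Step3 The equation gives $\Delta z^n=G^nz^n+G^ny^n-\Delta y^n-i(u^n_t-u_t)$. By~\eqref{static}, at every time,
\[
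\tfrac34\|\Delta z^n\|_2\le Ah^\alpha\|z^n\|_2+\|G^ny^n\|_2+\|\Delta y^n\|_2+\|u^n_t-u_t\|_2 .
\]
The right-hand side tends to $0$ uniformly on $[0,T]$. Hence $u^n-u=y^n+z^n\to0$ in $C([0,T],\dot H^2)$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sProof}

By Proposition~\ref{exist} and Remark~\ref{uniform}, every initial value gives rise to a solution on some interval. Solutions on adjacent intervals which agree at the common endpoint can be concatenated. In view of Proposition~\ref{unique}, there is therefore a unique maximal solution $u$, and its interval of existence has the form $[0,\Tma)$. If $\varphi\in H^2$, then $u\in C([0,\Tma),H^2)$ by~\eqref{auto}. By~\eqref{interp}, it suffices to prove the assertions involving $(q,r)$ for the norm of $S_T$.

\medskip
\noindent\emph{Properties~\eqref{m1} and~\eqref{m2}.}
Let $T<\Tma$, and let $\tau$ be given by Remark~\ref{uniform} for the compact set $Q=u([0,T])$. Divide $[0,T]$ into finitely many intervals of length at most $\tau$. On each of them, $u$ coincides with a solution given by Proposition~\ref{exist}, so $u_t\in S_T$. Since $Q$ lies in some $\Bset_h$, Lemma~\ref{elliptic} gives $\Delta u\in S_T$. Together with~\eqref{auto}, this proves~\eqref{m1}. Property~\eqref{m2} follows from~\eqref{NLSI} and~\eqref{Str}, because $g(u)\in C([0,T],L^2)$.

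\medskip
\noindent\emph{Property~\eqref{m3}.}
If $\|\Delta\varphi\|_2$ is small, then $\ell(\varphi)=0$ and $(K+2)\|\Psi(\varphi)\|_2\le\delta$, so~\eqref{cond} holds for every $T$. Hence $\Tma=\infty$ and $u(t)\in\Bset_0$ for all $t$. By~\eqref{ball} and Lemma~\ref{elliptic} with $h=0$, the norms of $u_t$ and $\Delta u$ in $S_T$ are bounded independently of $T$. If $\varphi\in L^2$, then $u\in S_T$ by~\eqref{m2} and~\eqref{Str}. Since $u=e^{i\cdot\Delta}\varphi+\Duh[G(u,0)u]$, estimate~\eqref{dynamic} gives $\frac34\|u\|_{S_T}\le K\|\varphi\|_2$ for all $T$.

\medskip
\noindent\emph{Property~\eqref{m4}.}
Assume that $\Tma$ and the integral in~\eqref{m4} are both finite. By Remark~\ref{rlevel}, the function $h(t)=\ell(u(t))$ is measurable and $h^\alpha\in L^1(0,\Tma)$. After moving the initial time towards $\Tma$, we may suppose that $A\int_0^{\Tma}h^\alpha\le\frac14$. Then~\eqref{ut} and~\eqref{dynamic} give
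\[
\|u_t\|_{S_T}\le2K\|\Psi(\varphi)\|_2\quad\text{for all }T<\Tma ,
\]
so $u_t\in S_{\Tma}$. By Lemma~\ref{split}, the right-hand side of~\eqref{ut} now belongs to $C([0,\Tma],L^2)$. Thus $\Psi(u(t))=u_t(t)$ has a limit in $L^2$ as $t\uparrow\Tma$.

Since $h^\alpha$ is integrable and $(\Tma-t)^{-1}$ is not, there is a sequence $t_n\uparrow\Tma$ such that $(\Tma-t_n)h(t_n)^\alpha\to0$. Using also~\eqref{omega}, we see that for large $n$ condition~\eqref{cond} holds for the initial value $u(t_n)$ and the time $2(\Tma-t_n)$. Proposition~\ref{exist} then extends $u$ beyond $\Tma$, which is absurd.

\medskip
\noindent\emph{Property~\eqref{m5}.}
Divide $[0,T]$ as in the proof of~\eqref{m1}. By Remark~\ref{uniform}, Proposition~\ref{cont} applies successively on each subinterval, after discarding finitely many $n$. So for large $n$ the solution $u^n$ exists on $[0,T]$, hence beyond $T$, and
\begin{equation}\label{conv}
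u^n\to u\ \text{ in }C([0,T],\dot H^2),\qquad u^n_t\to u_t\ \text{ in }S_T .
\end{equation}

We next show that $\Delta u^n\to\Delta u$ in $X_T$. By~\eqref{conv}, the union of the trajectories is relatively compact in $L^\mu$, so it lies in some $\Bset_h$. By Lemma~\ref{elliptic}, $\Delta u^n$ is bounded in $X_T$. Since $\mu>2$, it follows from~\eqref{interp} and~\eqref{conv} that $\Delta u^n\to\Delta u$ in $L^\mu_TL^\beta$. By~\eqref{HLS}, $u^n\to u$ in $L^\mu_TL^\theta$. Therefore, by the equation, \eqref{G} and H\"older's inequality,
\[
\|\Delta(u^n-u)\|_{X_T}\le\|u^n_t-u_t\|_{X_T}+\kappa\bigl(\|u^n\|_{L^\mu_TL^\theta}+\|u\|_{L^\mu_TL^\theta}\bigr)^\alpha\|u^n-u\|_{L^\mu_TL^\theta}\to0 .
\]

Finally, $g(u^n)\to g(u)$ in $C([0,T],L^2)$ by~\eqref{conv}. If $\varphi^n\to\varphi$ in $H^2$, then~\eqref{NLSI} and~\eqref{Str} give $u^n\to u$ in $S_T$. \qed

\end{document}
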